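\documentclass{amsart}
\usepackage{amssymb, hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\bP}{\mathbf P}
\newcommand{\bR}{\mathbf R}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cH}{\mathcal H}
\newcommand{\cB}{\mathcal B}
\newcommand{\cW}{\mathcal W}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fl}{\mathfrak l}
\newcommand{\f}{\varphi}
\newcommand{\M}{\operatorname{M}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\length}{\operatorname{length}}

\begin{document}

\title[Moduli of sheaves supported on space curves]
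{The dimension of the moduli space of sheaves supported on space curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the moduli space of semistable sheaves on $\PP^3$ with Hilbert polynomial $dm+\chi$ has dimension $d^2+4$ for every $d\ge 3$ and every $\chi$, and that the planar sheaves form its only component of this dimension. For $d\ge 9$ we also determine the second largest component. The upper bound $d^2+4$ holds on every smooth projective threefold. On threefolds of degree at least two, all fibers of the Hilbert--Chow morphism have dimension at most $(d-1)(d-2)/2$. The proof uses projections to a surface that keep sheaves simple, even when their support is not reduced.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Motivations and results}
Let $X\subset\PP^N$ be a smooth complex projective variety. Simpson \cite{Sim} constructed a projective moduli space $\M_X(dm+\chi)$ of semistable sheaves on $X$ with Hilbert polynomial $dm+\chi$. It compactifies families of Jacobians of curves of degree $d$ in $X$. For $X=\PP^2$, Le Potier \cite{LeP} proved that it is irreducible of dimension $d^2+1$.

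For $X=\PP^3$ we write $\M(dm+\chi)$. This space is reducible in general, and it has been analyzed one degree at a time. Freiermuth and Trautmann \cite{FT} found that $\M(3m+1)$ has two components, of dimensions $12$ and $13$. Choi, Chung and Maican \cite{CCM} found that $\M(4m+1)$ has three, of dimensions $16$, $17$ and $20$; a second proof is in \cite{Mai}. Jardim, Maican and Tikhomirov \cite{JMT} treated $\chi=0$ and $d\le4$.\footnote{The arXiv version of \cite{JMT} lists the twisted cubic component of $\M(3m)$ with dimension $13$. Its dimension is $12$, since a twisted cubic carries only one line bundle with $\chi=0$.} We know of no published determination of the dimension of $\M(dm+\chi)$ for any $d\ge5$.

The dimension of the Chow variety of curves was computed by Eisenbud and Harris \cite{EH}. For sheaves there is an additional difficulty. A multiple curve, even a multiple line, supports large families of stable sheaves, and no classification of them is available. In this paper we bound these families in all degrees without classifying them.

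\begin{definition}
A sheaf on $\PP^3$ is \emph{planar} if it is an $\cO_H$-module for some plane $H$. We denote by $\bP\subset\M(dm+\chi)$ the locus of planar sheaves.
\end{definition}

By Le Potier's theorem, $\bP$ is closed and irreducible, of dimension $d^2+4$ when $d\ge2$. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $\chi$ be any integer.
\begin{enumerate}
\item For $d\ge3$, the space $\M(dm+\chi)$ has dimension $d^2+4$, and $\bP$ is its only irreducible component of this dimension.
\item For $d\ge9$, there is exactly one component of largest dimension among the remaining ones.
\begin{enumerate}
\item If $d\nmid\chi$, its dimension is $(d-1)^2+7$. Its general point is a line bundle on the union of a smooth plane curve of degree $d-1$ and a line meeting it at one point.
\item If $d\mid\chi$, its dimension is $(d-1)^2+8$. Its general point is a line bundle on the disjoint union of such a curve and a line.
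\end{enumerate}
\end{enumerate}
\end{theorem}

The main step is a bound for the fibers of the Hilbert--Chow morphism, which sends a sheaf to its support cycle. It holds on every smooth variety.

\begin{theorem}\label{thm:fiber}
Let $X\subset\PP^N$ be smooth of dimension $n\ge3$. Let $\Gamma=\sum m_iC_i$ be an effective cycle of degree $d$, where the $C_i$ are distinct integral curves of degrees $d_i$. The locus of points of $\M_X(dm+\chi)$ with support cycle $\Gamma$ has dimension at most
\[
\binom{d-1}{2}+(n-2)\sum_i d_i\binom{m_i}{2}.
\]
If $n=3$ and $\deg X\ge2$, its dimension is at most $\binom{d-1}{2}$.
\end{theorem}

The last statement extends the classical bound on the genus of a curve of degree $d$ to sheaves with arbitrary support. It is attained by smooth plane curves. On $\PP^3$ some correction term is necessary, since the fiber of $\M(2m+1)$ over a double line is $\PP^1$. We do not claim that ours is optimal for large multiplicities.

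\begin{theorem}\label{thm:general}
Let $X\subset\PP^N$ be smooth of dimension $n\ge3$. Then
\[
\dim\M_X(dm+\chi)\le (n-1)\frac{d(d+3)}{2},
\]
and $\dim\M_X(dm+\chi)\le d^2+4$ if $n=3$. On the other hand, for $n\ge4$ and even $d$, the stable sheaves supported on a fixed line form a subset of $\M_{\PP^n}(dm+d/2)$ of dimension at least $(n-3)d^2/4+1$.
\end{theorem}

Thus the order $nd^2$ of the general bound is correct. The planar sheaves on $\PP^n$ depend on $d^2+1+3(n-2)$ parameters, so the analogue of Theorem \ref{thm:main}(1) fails for $n\ge8$.

As a by-product we show in Proposition \ref{prop:flip} that the normalization of the rational quartic component of $\M(4m+1)$ is isomorphic in codimension one to the space of stable maps. A relation of this kind was predicted in \cite{CCM}; for cubics see \cite{CCC}.

\medskip
The idea of the proof is to push sheaves forward to a surface. A linear projection of $\PP^3$ to $\PP^2$ is not suitable, since it can turn a stable sheaf on a multiple line into a decomposable one. We show in \S\ref{sec:fiber} that this cannot happen when the relative cotangent sheaf has enough sections. On $\PP^3$ we therefore use the map given by $sy_1+ty_2$ to the total space of $\cO_{\PP^1}(2)$. This is the twistor quotient used by Hitchin \cite{Hit} to relate sheaves on space curves to fixed points of the Nahm flow.

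On the surface we use an isotropy argument, given in \S\ref{sec:surface}. It is modeled on the proofs that the global nilpotent cone is Lagrangian \cite{Lau,Gin}. The dimensions of Hilbert--Chow fibers on surfaces have been computed in \cite{CL,MS,Yuan}. We need a finer estimate, which saves dimensions at every double point created by the projection. In \S\ref{sec:main} we combine it with a count of the supports, and \S\ref{sec:other} contains the remaining applications.

\section{Review of families of sheaves and curves}
\subsection{General framework}\label{sec:frame}
Throughout, $X\subset\PP^N$ is a smooth connected projective variety of dimension $n\ge3$ over $\CC$. Sheaves on $X$, and on the varieties to which we project it, are pure of dimension one with proper support.

The \emph{cycle} of a sheaf $F$ is $[F]=\sum m_iC_i$, where the $C_i$ are the components of the reduced support $C$ and $m_i$ is the length of $F$ at the generic point of $C_i$. If all $m_i=1$, then $F$ is an $\cO_C$-module, by purity. A sheaf is \emph{simple} if $\End(F)=\CC$. Stable sheaves are simple, and simple sheaves have connected support.

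\begin{definition}
An \emph{effective family} is a flat family $\{F_b\}_{b\in B}$ of simple sheaves over an irreducible variety $B$, in which each isomorphism class occurs for only finitely many $b$. Its dimension is $\dim B$.
\end{definition}

Every irreducible locally closed subset of the stable locus of $\M_X(dm+\chi)$ is dominated by an effective family of the same dimension: take a multisection of the Quot scheme used in its construction. The other points of the moduli space are direct sums of stable sheaves. So our task is to bound the dimension of effective families.

We may replace $B$ by a dense open subset or by a quasi-finite dominant cover. Hence we may assume that $[F_b]=\sum m_iC_{i,b}$, where the $m_i$ are constant and each $\{C_{i,b}\}$ is a flat family of integral curves of degree $d_i$. Let $\beta$ be the dimension of the set of tuples $(C_{i,b})_i$. Then $\dim B$ is at most $\beta$ plus the dimension of an effective family with constant cycle $[F_b]$, for any $b\in B$.

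\subsection{Geometry of the supports}\label{sec:supports}
Let $S_k$ be the total space of $\cO_{\PP^1}(k)$. Thus $S_1$ is $\PP^2$ minus a point. Let $\Gamma=\sum m_iC_i$ have support $C\subset X$. Choose linear forms $s,t$ without common zero on $C$, and a form $q$ of degree $k$. They define a morphism
\[
\pi=(s:t:q)\colon U=X\setminus\{s=t=0\}\longrightarrow S_k
\]
and a finite morphism $p=(s:t)\colon C\to\PP^1$. We call $\pi$ \emph{admissible} if it maps $C$ birationally onto its image.

A point $a\in C$ is \emph{good} if $p$ is \'etale at $a$. The image of a neighborhood of a good point $a$ is the graph of a local holomorphic section $\lambda_a$ of $\cO(k)$. Let $m(a)$ be the multiplicity in $\Gamma$ of the component through $a$. For admissible $\pi$ we put
\[
h(\Gamma,\pi)=\sum m(a)\,m(a')\,\ord_{p(a)}(\lambda_a-\lambda_{a'}),
\]
where the sum is over unordered pairs of distinct good points with $p(a)=p(a')$. We write $h(\Gamma)$ for the value of $h(\Gamma,\pi)$ when $k=1$ and $s,t,q$ are general.

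For a general linear projection, any two distinct points of $C$ with the same image are good. So $h(\Gamma)$ is the weighted number of apparent double points of $\Gamma$. In $\PP^3$ we have $h(\Gamma)\ge1$ if some $C_i$ is non-planar, or if some $C_i$ and $C_j$ do not lie in a common plane. Indeed, the secant variety, respectively the join, is then all of $\PP^3$.

The next lemma is classical; compare \cite{EH}.

\begin{lemma}\label{lem:curves}
A family of distinct integral curves of degree $k$ in $\PP^n$ has dimension at most $k(k+3)/2+(n-2)(k+1)$. If $n=3$ and the curves are non-planar, its dimension is at most $(k+4)^2/4$.
\end{lemma}

\begin{proof}
We may assume that the normalizations $\widetilde C$ have constant genus $g$ and constant $h^0(\cO_{\widetilde C}(1))$, and that a fixed linear projection to $\PP^2$ is defined and birational on all the curves. Integral plane curves of degree $k$ and geometric genus $g$ depend on at most $3k+g-1$ parameters \cite[\S3B]{HM}. A curve with a given image is determined by $n-2$ sections of $\cO_{\widetilde C}(1)$. Hence the dimension is at most
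\[
3k+g-1+(n-2)h^0(\cO_{\widetilde C}(1)).
\]
The first claim follows from $g\le\binom{k-1}{2}$ and $h^0(\cO_{\widetilde C}(1))\le k+1$.

For $n=3$ the bound equals $4k+h^1(\cO_{\widetilde C}(1))$. For a non-planar curve, Castelnuovo's lemma \cite[III, \S2]{ACGH} gives
\[
h^0(\cO_{\widetilde C}(j))-h^0(\cO_{\widetilde C}(j-1))\ge\min(k,2j+1).
\]
By Riemann--Roch, $h^1(\cO_{\widetilde C}(1))\le\sum_{j\ge2}\max(0,k-2j-1)\le(k-4)^2/4$.
\end{proof}

\section{Sheaves on the surface $S_k$}\label{sec:surface}

\begin{proposition}\label{prop:surface}
Let $\Gamma$ have degree $d$ and let $\pi\colon U\to S_k$ be admissible. Let $\{F_b\}_{b\in B}$ be a flat family with $[F_b]=\Gamma$ such that $\{\pi_*F_b\}$ is an effective family. Then
\[
\dim B\le k\binom d2-d+1-h(\Gamma,\pi).
\]
\end{proposition}

\begin{proof}
\emph{Step 1: reduction to a Quot scheme.}
A sheaf on $S_k$ is the same as a vector bundle $E$ on $\PP^1$ with a map $\f\colon E\to E(k)$. Write $G_b=\pi_*F_b=(E_b,\f_b)$, so that $E_b$ has rank $d$. Put $K=\CC(\PP^1)$ and trivialize $\cO(k)$ generically.

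The characteristic polynomial of $\f_b$ over $K$ depends only on $\Gamma$, so only finitely many conjugacy classes occur. If $\f_b$ and $\f_{b'}$ are conjugate over $K$, then $G_b$ embeds in $G_{b'}(j)$ for large $j$. Thus countably many sheaves suffice to contain all the $G_b$. The set of $b$ for which $G_b$ embeds in a given sheaf is constructible, and $\CC$ is uncountable. After shrinking $B$, we may therefore assume that all $G_b$ embed in one sheaf $\bar G=(\bar E,\f)$ with $\bar E$ of rank $d$. We may also assume that the spaces $\Hom(G_b,\bar G)$ form a vector bundle, of rank $\rho$. Let $z$ be the dimension of the centralizer of $\f$ in $\End(\bar E\otimes K)$. Note that $z\ge d$.

Consider the pairs $(b,[u])$, where $u\colon G_b\to\bar G$ is an injection up to scalars. Sending $(b,[u])$ to $u(E_b)\subset\bar E$ defines a morphism to a Quot scheme of finite length quotients of $\bar E$. Its fibers are finite, because $\{G_b\}$ is effective. Let $Q$ be the closure of its image, with the reduced structure. Then
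\begin{equation}\label{eq:Q}
\dim Q=\dim B+\rho-1.
\end{equation}
Fix a general point $E=u(E_b)$ of $Q$, and let $T\subset\Hom(E,\bar E/E)$ be the tangent space there. All members of $Q$ are $\f$-invariant, so the elements of $T$ commute with $\f$.

\smallskip
\emph{Step 2: a torsion sheaf.}
Put $\fg=\mathcal{E}nd(E)$. Let $Z\subset\fg$ and $\bar Z\subset\mathcal{H}om(E,\bar E)$ be the subsheaves of maps commuting with $\f$. Both have rank $z$, and $h^0(\bar Z)=\rho$. Let $\cT$ be the torsion subsheaf of the cokernel of $\ad\f\colon\fg\to\fg(k)$.

The image of $\ad\f$ is isomorphic to $\fg/Z$, of degree $-\deg Z$. Its saturation is $Z^\perp(k)$, where $Z^\perp\simeq(\fg/Z)^*$ is the orthogonal of $Z$ for the trace form. Hence
\begin{equation}\label{eq:length}
\length\cT=2\deg Z+k(d^2-z).
\end{equation}

Let $\xi\in T$. At a point $x\in\PP^1$, trivialize $\cO(k)$ and lift $\xi$ to $\xi_x\colon E_x\to\bar E_x$. Then $[\f,\xi_x]$ lies in $\fg_x$. Its class in $\cT_x$ does not depend on the lift. We obtain a linear map $\tau\colon T\to\bigoplus_x\cT_x$. If $\tau(\xi)=0$, all the lifts can be chosen to commute with $\f$. So $\ker\tau$ embeds in $H^0(\bar Z/Z)$, and
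\begin{equation}\label{eq:ker}
\dim\ker\tau\le\chi(\bar Z)-\chi(Z)\le\rho-\deg Z-z.
\end{equation}
We will prove that
\begin{equation}\label{eq:half}
\dim\tau(T)\le\tfrac12\length\cT-h(\Gamma,\pi).
\end{equation}
Combining \eqref{eq:Q}--\eqref{eq:half} gives
\[
\dim B\le 1-z+\tfrac k2(d^2-z)-h(\Gamma,\pi),
\]
and the proposition follows from $z\ge d$.

\smallskip
\emph{Step 3: triangular lifts.}
Let $K'$ be a splitting field of the characteristic polynomial of $\f$, and $Y\to\PP^1$ the corresponding cover. In each generalized eigenspace of $\f$ in $\bar E\otimes K'$ choose a complete $\f$-invariant flag. Let $\cW$ be the finite set of sums of members of these flags. For $W\in\cW$, let $\bar E_W$ be the subbundle of the pull-back $\bar E_Y$ with generic fiber $W$. These data do not depend on the point $E$.

We claim that every $\xi\in T$ maps $E_Y\cap\bar E_W$ into the image of $\bar E_W$ in $\bar E_Y/E_Y$. Let $\mathcal R$ be the pull-back of the universal quotient to $Y\times Q$, and let $\mathcal R_W\subset\mathcal R$ be the image of $\bar E_W$. Over a dense open subset of $Q$, both $\mathcal R/\mathcal R_W$ and $\mathcal R_W$ are flat. There the intersections $E_Y\cap\bar E_W$ form a flat family of subsheaves of $\bar E_W$, contained in the family of the $E_Y$. Restricting to a tangent vector at the general point $E$ proves the claim.

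Fix $x\in\PP^1$ and a point of $Y$ above it. Let $R\subset R'$ be the completed local rings, with fraction fields $\hat K\subset\hat K'$. We have a $\f$-invariant decomposition
\[
E\otimes R=\bigoplus_{a\in p^{-1}(x)}E_a,
\]
where $E_a$ is the completed stalk of $F_b$ at $a$. Since $\pi$ is admissible, no eigenvalue of $\f$ occurs in two summands. So each $E_a\otimes\hat K'$ is a sum of generalized eigenspaces, and it has a complete flag whose members come from $\cW$. Choose a basis of each $E_a\otimes R'$ adapted to this flag.

In the resulting basis of $E\otimes R'$, the matrix of $\f$ is upper triangular. By the claim, we can lift the image under $\xi$ of each basis vector to the corresponding member of the flag. Thus
\begin{equation}\label{eq:tri}
\xi_x-\xi^+\in\fg\otimes R'
\end{equation}
for a matrix $\xi^+$ over $\hat K'$ which is upper triangular and preserves each $E_a\otimes\hat K'$. The basis does not depend on $\xi$.

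\smallskip
\emph{Step 4: isotropy.}
Put $\fl=\bigoplus_a\End_R(E_a)$, and let $\cT'_x$ be the torsion submodule of $\fl/[\f,\fl]$. For $a\ne a'$, the map $\ad\f$ is injective on $\Hom_R(E_a,E_{a'})$. The module $\cT_x$ is the direct sum of $\cT'_x$ and the cokernels of these maps. If $a$ and $a'$ are good, the determinant of such a map is $\pm(\lambda_a-\lambda_{a'})^{m(a)m(a')}$. Each unordered pair contributes two cokernels, so
\begin{equation}\label{eq:diag}
\sum_x\length\cT'_x\le\length\cT-2h(\Gamma,\pi).
\end{equation}
By \eqref{eq:tri}, the off-diagonal blocks of $\xi_x$ have entries in $R'\cap\hat K=R$. Changing the lift, we may assume that $\xi_x\in\fl\otimes\hat K$. Hence $\tau(\xi)_x\in\cT'_x$.

The skew form $(\xi,\eta)\mapsto\tr([\f,\xi]\eta)$ is generically nondegenerate on the free $R$-module $\Lambda=\fl/\ker(\ad\f)$. Since $\fl$ is self-dual for the trace form, $\ad\f$ identifies $\Lambda^\vee/\Lambda$ with $\cT'_x$. Therefore
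\[
\big\langle[\f,\xi],[\f,\eta]\big\rangle=\tr([\f,\xi]\eta)\bmod R
\]
is a perfect pairing $\cT'_x\times\cT'_x\to\hat K/R$.

Let $\xi,\eta\in T$. Write $\xi_x=\xi^++\gamma$ and $\eta_x=\eta^++\gamma'$, with $\gamma,\gamma'\in\fg\otimes R'$. Then
\[
\tr([\f,\xi_x]\eta_x)=\tr([\f,\xi^+]\eta^+)+\tr([\f,\xi^+]\gamma')-\tr(\gamma[\f,\eta_x]).
\]
The first term vanishes, because $[\f,\xi^+]$ is strictly upper triangular. The other two lie in $R'$, because $[\f,\xi^+]$ and $[\f,\eta_x]$ lie in $\fg\otimes R'$. So the left side lies in $R$.

Thus the image of $T$ in $\cT'_x$ spans an isotropic submodule, whose length is at most $\frac12\length\cT'_x$. Together with \eqref{eq:diag} this proves \eqref{eq:half}.
\end{proof}

\section{The fibers of the Hilbert--Chow morphism}\label{sec:fiber}
\subsection{Projections that preserve simple sheaves}

\begin{lemma}\label{lem:push}
Let $\pi\colon U\to U'$ be a morphism of quasi-projective varieties, and $C\subset U$ a reduced complete curve mapped birationally onto its image. Assume that global sections of $\Omega_{U/U'}$ generate it at the generic points of $C$. Let $F$ and $F'$ be sheaves with reduced support $C$.
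\begin{enumerate}
\item If $\Hom(\pi_*F,\pi_*F')\ne0$, then $\Hom(F,F')\ne0$.
\item If $F$ is simple, then so is $\pi_*F$.
\item The direct image of an effective family of sheaves with reduced support $C$ is an effective family.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a closed subscheme $D$ with $D_{\mathrm{red}}=C$ such that $F$ and $F'$ are $\cO_D$-modules. It is finite over $U'$. Put $\cB=\pi_*\cO_D$, and let $I$ be the kernel of the multiplication $\cB\otimes_{\cO_{U'}}\cB\to\cB$. Thus $I/I^2=\pi_*\Omega_{D/U'}$.

The sheaf $\cH=\mathcal{H}om(\pi_*F,\pi_*F')$ is a module over $\cB\otimes\cB$. Its global sections killed by $I$ are exactly the homomorphisms $F\to F'$. At a generic point $\zeta$ of $\pi(C)$, the ring $\cB_\zeta$ is Artinian local with residue field $\kappa(\zeta)$, so $I_\zeta$ is nilpotent. As $\cH$ has no nonzero subsheaf of finite length, a power of $I$ kills $\cH$.

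Let $\theta$ be a nonzero global section of $\cH$, and let $j\ge0$ be minimal with $I^{j+1}\theta=0$. Multiplication by $\theta$ is a map $I^j/I^{j+1}\to\cH$. It is nonzero at some generic point $\zeta$. There $I^j/I^{j+1}$ is generated by monomials of degree $j$ in global sections of $\Omega_{U/U'}$. So $\sigma\theta\ne0$ for one such monomial $\sigma$. The global section $\sigma\theta$ is killed by $I$, which proves (1).

Now let $F=F'$ be simple, and suppose that $j\ge1$. Then $\sigma\theta$ is a nonzero scalar, and it lies in $I\cH$. At $\zeta$ it is therefore a sum of commutators $[f,\theta']$ with $f\in\cB_\zeta$ and $\theta'\in\cH_\zeta$. Choose $w\in\cO_{U',\zeta}$ that is nonconstant on the corresponding component of $\pi(C)$. These commutators are endomorphisms of the finite-dimensional $\CC(w)$-vector space $(\pi_*F)_\zeta$, and they have trace zero. A nonzero scalar has nonzero trace. Hence $j=0$, so $\theta\in\End(F)=\CC$. This proves (2).

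For (3), fix $b_0\in B$ and let $B'$ be the reduced closed subscheme where $\Hom(F_{b_0},F_b)\ne0$. Near $b_0$ these spaces are one-dimensional, so they form a line bundle on $B'$. A local generator is an isomorphism at $b_0$, hence at all nearby points of $B'$. Since the family is effective, $b_0$ is isolated in $B'$. By (1), the set of $b$ for which $\pi_*F_b$ has a given isomorphism class is discrete in the Zariski topology, hence finite.
\end{proof}

\subsection{The bound for a fixed cycle}

\begin{theorem}\label{thm:fixed}
An effective family on $X$ with constant cycle $\Gamma=\sum m_iC_i$ of degree $d$ has dimension at most
\[
\binom{d-1}{2}-h(\Gamma)+(n-2)\sum_id_i\binom{m_i}{2}.
\]
If $n=3$ and $\deg X\ge2$, the last term can be omitted.
\end{theorem}

\begin{proof}
Choose general linear forms $s,t,y_1,\dots,y_{n-1}$. They map $U$ to the total space of $\cO_{\PP^1}(1)^{n-1}$. Since $X$ is smooth, this map is \'etale at the generic points of $C$. Choose a basis $r_1,\dots,r_{n-1}$ of the forms of degree $n-2$ in $s,t$, with $r_1$ general. Put
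\[
q_\varepsilon=r_1y_1+\varepsilon\sum_{j\ge2}r_jy_j,\qquad \pi_\varepsilon=(s:t:q_\varepsilon)\colon U\to S_{n-1}.
\]
For $\varepsilon\ne0$, the map $\pi_\varepsilon$ factors through the surjection in an exact sequence
\[
0\to\cO_{\PP^1}^{\,n-2}\to\cO_{\PP^1}(1)^{n-1}\to\cO_{\PP^1}(n-1)\to0.
\]
The kernel is trivial, so the relative cotangent sheaf of $\pi_\varepsilon$ is generated by global sections at the generic points of $C$.

The map $\pi_0$ is admissible, because the linear projection $(s:t:y_1)$ is. Over each of the $n-2$ zeros of $r_1$, the curve $C$ has $\sum d_i$ good points, on which $y_1$ takes distinct values. All of them have the same image under $\pi_0$. Hence
\[
h(\Gamma,\pi_0)=h(\Gamma)+\frac{n-2}{2}\Big(d^2-\sum_id_im_i^2\Big).
\]
For small $\varepsilon\neq0$ the map $\pi_\varepsilon$ is still admissible. By Hurwitz's theorem, the zeros of the functions $\lambda_a-\lambda_{a'}$ persist with their multiplicities, so $h(\Gamma,\pi_\varepsilon)\ge h(\Gamma,\pi_0)$. Lemma \ref{lem:push} and Proposition \ref{prop:surface} now give
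\[
\dim B\le(n-1)\binom d2-d+1-h(\Gamma)-\frac{n-2}{2}\Big(d^2-\sum_id_im_i^2\Big).
\]
This is the first bound.

Suppose that $n=3$ and $\deg X\ge2$. Let $\pi$ be a general linear projection to $S_1$. At a given point of $X$, the failure of $\pi$ to be smooth is a condition of codimension two on the linear forms. So $\pi$ is smooth in a neighborhood of $C$, and its relative cotangent sheaf there is $\omega_X(3)$.

This line bundle is globally generated. Indeed, any point of $X$ lies on a smooth curve $Y\subset X$ cut out by two general hyperplanes through it. The restriction $H^0(\omega_X(3))\to H^0(\omega_Y(1))$ is surjective by Kodaira vanishing, and $\omega_Y(1)$ has no base points because $\deg Y\ge2$. Thus Lemma \ref{lem:push} applies to $\pi$, and Proposition \ref{prop:surface} with $k=1$ gives $\dim B\le\binom{d-1}{2}-h(\Gamma)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fiber}]
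For stable sheaves, apply Theorem \ref{thm:fixed}. A strictly semistable point is a direct sum of stable sheaves whose cycles add up to $\Gamma$. There are finitely many such decompositions of $\Gamma$, and both bounds are superadditive in $\Gamma$.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}
In this section $X=\PP^3$. Put $c(k)=k(k+3)/2+3$. For $k\ge2$ this is the dimension of the family of plane curves of degree $k$ in $\PP^3$. We have
\begin{equation}\label{eq:c}
c(k+k')=c(k)+c(k')+kk'-3,\qquad c(d)+\binom{d-1}{2}=d^2+4.
\end{equation}

\subsection{The largest component}
Let $\Gamma=\sum_{i=1}^{\ell}m_iC_i$, and put $e_i=m_id_i$. Define
\[
\beta_i=\begin{cases}
4&\text{if $C_i$ is a line},\\
c(d_i)&\text{if $C_i$ is a plane curve and $d_i\ge2$},\\
\lfloor(d_i+4)^2/4\rfloor&\text{if $C_i$ is non-planar}.
\end{cases}
\]
By Lemma \ref{lem:curves}, the curves of the same degree and kind as $C_i$ form a family of dimension at most $\beta_i$. Put
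\[
\delta_i=c(e_i)-\beta_i-d_i\binom{m_i}{2},\qquad
\Phi(\Gamma)=\sum_i\delta_i+\sum_{i<j}e_ie_j-2(\ell-1).
\]

\begin{lemma}\label{lem:num}
\hfill
\begin{enumerate}
\item If $m_i=1$ and $C_i$ is a plane curve with $d_i\ge2$, then $\delta_i=0$.
\item If $m_i=1$ and $C_i$ is non-planar, then $\delta_i\ge0$. Moreover, $\delta_i\ge e_i$ for $e_i\ge7$, and $\delta_i\ge2e_i-3$ for $e_i\ge9$.
\item If $C_i$ is a line or $m_i\ge2$, then $\delta_i\ge2e_i-1$, with equality for a line.
\item We have $\Phi(\Gamma)\ge0$, and $\Phi(\Gamma)\ge1$ if $\ell\ge2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is clear. In (2) we have $e_i\ge3$ and $\delta_i=\lceil(e_i^2-2e_i-4)/4\rceil$.

For a line, $\delta_i=2m_i-1$. If $k=d_i\ge2$ and $m=m_i\ge2$, then $\beta_i\le c(k)$, so
\[
\delta_i\ge\tfrac12k(m-1)\big(k(m+1)+3-m\big).
\]
For $m=2$ this is $k(3k+1)/2\ge4k-1$. For $m\ge3$ it is at least $k(m-1)(m+5)/2\ge2km$. This proves (3).

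For (4), order the components so that $e_1$ is maximal. Then
\[
\Phi(\Gamma)\ge\delta_1+\sum_{j\ge2}(e_1e_j+\delta_j-2).
\]
Recall that $\delta_j=1$ when $e_j=1$. If $e_1=1$, then $\delta_1=1$ and the other terms vanish. If $e_1\ge2$, each term of the sum is positive.
\end{proof}

\begin{proposition}\label{prop:key}
Let $\{F_b\}_{b\in B}$ be an effective family on $\PP^3$ whose general member has cycle $\Gamma$ of degree $d$. Then
\[
\dim B\le d^2+4-\Phi(\Gamma)-h(\Gamma).
\]
\end{proposition}

\begin{proof}
The support is connected, so we may order the $C_i$ so that each one after the first meets an earlier one. The curves of a given degree and kind form a family invariant under $PGL_4$, and a general translate of a curve misses any given curve. So each incidence imposes at least one condition, and
\[
\beta\le\sum_i\beta_i-(\ell-1).
\]
By \S\ref{sec:frame} and Theorem \ref{thm:fixed},
\[
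\dim B\le\sum_i\big(c(e_i)-\delta_i\big)-(\ell-1)+\binom{d-1}{2}-h(\Gamma).
\]
Now apply \eqref{eq:c}.
\end{proof}

Put $\Delta(1)=4$, and $\Delta(d)=d^2+4$ for $d\ge2$. By Proposition \ref{prop:key} and Lemma \ref{lem:num}, every effective family of degree $d$ has dimension at most $\Delta(d)$. The function $\Delta$ is superadditive. Consider direct sums of stable sheaves whose summands can be divided into two groups, of degrees $d'$ and $d-d'$. For $d\ge3$ they form a locus of dimension at most
\begin{equation}\label{eq:ss}
\Delta(d')+\Delta(d-d')\le\begin{cases}(d-1)^2+8&\text{if }d'=1,\\ (d-2)^2+12&\text{if }2\le d'\le d-2.\end{cases}
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
By \eqref{eq:ss}, the strictly semistable locus has dimension less than $d^2+4$. Let $\Gamma$ be the general cycle of an effective family. By Lemma \ref{lem:num} and \S\ref{sec:supports}, we have $\Phi(\Gamma)+h(\Gamma)\ge1$ unless $\Gamma$ is an integral plane curve with multiplicity one. In that case the sheaves are planar. So the complement of $\bP$ has dimension less than $d^2+4=\dim\bP$.
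\end{proof}

\subsection{The second largest component}

\begin{proposition}\label{prop:second}
Let $d\ge9$. An effective family of degree $d$ on $\PP^3$ whose general member is not planar has dimension at most $(d-1)^2+7$. If equality holds, its general member is a line bundle on the union of a smooth plane curve of degree $d-1$ and an incident line not in its plane.
\end{proposition}

\begin{proof}
Let $\Gamma$ be the general cycle. If $\Phi(\Gamma)\ge2d-3$, then $\dim B\le(d-1)^2+6$ and we are done. By Lemma \ref{lem:num}, this is the case when $\ell=1$.

Suppose that $\ell\ge2$. If we divide the components into two nonempty groups $\Gamma'$ and $\Gamma''$, then
\[
\Phi(\Gamma)=\Phi(\Gamma')+\Phi(\Gamma'')+\deg\Gamma'\deg\Gamma''-2.
\]
If both degrees can be made at least $3$, we get $\Phi(\Gamma)\ge3d-11\ge2d-3$. Otherwise, since $d\ge9$, we have $\Gamma=m_1C_1+\Gamma'$ with $r=\deg\Gamma'\in\{1,2\}$ and $e_1=d-r\ge7$. In this case
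\[
\Phi(\Gamma)=\begin{cases}\delta_1+d-2&\text{if }r=1,\\ \delta_1+\Phi(\Gamma')+2d-6&\text{if }r=2.\end{cases}
\]
This is at least $2d-3$ if $\delta_1\ge e_1$, or if $\Gamma'$ is a double line. By Lemma \ref{lem:num}, we are left with the case where $\Gamma$ is reduced and $C_1$ lies in a plane $H$. Since the general sheaf is not planar, some component $D$ of $\Gamma'$ is not contained in $H$.

Choose $\Gamma'$, then $H$, then $C_1\subset H$. This takes at most $4r+c(d-r)$ parameters. Write $\beta=4r+c(d-r)-\kappa$. Theorem \ref{thm:fixed} gives
\[
\dim B\le\begin{cases}(d-1)^2+d+6-\kappa-h(\Gamma)&\text{if }r=1,\\ (d-1)^2+10-\kappa-h(\Gamma)&\text{if }r=2.\end{cases}
\]

Let $r=2$. We show that $\kappa+h(\Gamma)\ge4$. First, $h(\Gamma)\ge1$, because $C_1$ and $D$ are not coplanar. There are three cases.
\begin{itemize}
\item If $C_1$ is singular at a point of the finite set $D\cap H$, then $\kappa\ge3$.
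\item If $C_1$ and $D$ are tangent at a common smooth point, then $D$ is a conic tangent to $H$. This is one condition on $H$ and two on $C_1$, so $\kappa\ge3$.
\item Otherwise, the general projections of $C_1$ and $D$ are transversal at the images of their common points. There are at most two such points, so B\'ezout's theorem gives $h(\Gamma)\ge d-4\ge5$.
\end{itemize}
Hence $\dim B\le(d-1)^2+6$.

Let $r=1$, and let $\mu$ be the multiplicity of $C_1$ at the point $D\cap H$. The support is connected, so $\mu\ge1$. We have $\kappa\ge\binom{\mu+1}{2}$, and $h(\Gamma)=d-1-\mu$ by B\'ezout's theorem. Therefore
\[
\dim B\le(d-1)^2+7-\binom{\mu}{2}.
\]
If $\dim B=(d-1)^2+7$, then $\mu=\kappa=1$. So $(C_1,D)$ is a general incident pair, and $C_1\cup D$ is a curve with two smooth components and one node. A simple sheaf with this cycle is a line bundle, because a sheaf that is not locally free at the node decomposes.
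\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
A line bundle $F$ on a curve $C_1\cup D$ as in Proposition \ref{prop:second} is stable if and only if
\[
\chi(F|_D)-1<\chi/d<\chi(F|_D).
\]
If $d\nmid\chi$, this determines a unique bidegree. These line bundles then form an irreducible locus of dimension $c(d-1)+3+\binom{d-2}{2}=(d-1)^2+7$. By Proposition \ref{prop:second}, the other non-planar stable sheaves form a locus of smaller dimension. A polystable sheaf has no summand of degree one, because $\chi/d$ is not an integer. So by \eqref{eq:ss} the strictly semistable locus has smaller dimension as well. This proves (a).

Suppose that $d\mid\chi$. The sheaves $F'\oplus\cO_D(\chi/d-1)$, with $F'$ planar and semistable of degree $d-1$ and $D$ a line, form an irreducible locus of dimension $(d-1)^2+8$. It is not contained in $\bP$. The remaining non-planar points are of three kinds: stable sheaves, sums as above with $F'$ non-planar, and sums covered by the second case of \eqref{eq:ss}. They form loci of smaller dimension, by Proposition \ref{prop:second}, part (1) in degree $d-1$, and \eqref{eq:ss}, respectively. This proves (b).
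\end{proof}

\section{Other varieties and rational quartic curves}\label{sec:other}
\subsection{Sheaves on an arbitrary smooth variety}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Let $\{F_b\}_{b\in B}$ be an effective family on $X$, and let $\pi\colon X\to\PP^n$ be a general linear projection. After shrinking $B$, the finite map $\pi$ is birational on the reduced support of each $F_b$, and \'etale at its generic points. So Lemma \ref{lem:push} applies to each of these supports. A cycle on $\PP^n$ is the image of only finitely many effective cycles on $X$. Hence $\{\pi_*F_b\}$ is an effective family, and we may assume that $X=\PP^n$.

For $n=3$ we have seen that $\dim B\le\Delta(d)\le d^2+4$. In general, Lemma \ref{lem:curves} and Theorem \ref{thm:fixed} give
\[
\dim B\le\binom{d-1}{2}+\sum_i\left(\binom{d_i}{2}+2(n-1)d_i+(n-2)d_i\binom{m_i}{2}\right).
\]
Since $\binom{d_i}{2}+d_i\binom{m_i}{2}\le\binom{m_id_i}{2}$, this is at most
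\[
(n-1)\binom d2+2(n-1)d=(n-1)\frac{d(d+3)}{2}.
\]
Both this function and $\Delta$ are superadditive, so the bounds also hold for the strictly semistable locus.

For the lower bound, write $d=2a$. The total space of $\cO_{\PP^1}(1)^{n-1}$ is open in $\PP^n$. A sheaf on it is a vector bundle $E$ on $\PP^1$ with commuting maps $\f_1,\dots,\f_{n-1}\colon E\to E(1)$. Take $E=\cO^a\oplus\cO(-1)^a$, so that $\chi(E)=a$. Let $\f_j$ vanish on $\cO(-1)^a$, and map $\cO^a$ to the summand $\cO(-1)^a\otimes\cO(1)$ of $E(1)$ by a constant matrix $u_j$. All products $\f_i\f_j$ vanish, so we obtain a sheaf supported on the zero section. Take $u_1=1$, and let $u_2,\dots,u_{n-1}$ generate the matrix algebra.

Let $E'\subset E$ be an invariant subsheaf with $0<\operatorname{rank}E'<2a$. Let $r$ be the rank of its image in $\cO^a$, and $r'$ the rank of $E'\cap\cO(-1)^a$. Invariance under $\f_1$ gives $r'\ge r$. Equality would give a proper nonzero subspace of $\CC(\PP^1)^a$ invariant under all $u_j$, which is impossible. Hence $\chi(E')\le r<(r+r')/2$, and the sheaf is stable.

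An isomorphism between two such sheaves preserves $\cO^a\subset E$, so it conjugates the tuples $(u_j)$. We obtain a family of dimension $(n-2)a^2-(a^2-1)=(n-3)a^2+1$.
\end{proof}

\subsection{The component of rational quartic curves}
Let $\bR\subset\M(4m+1)$ be the closure of the locus of structure sheaves of smooth rational quartics. It has dimension $16$. Let $\mathbf C$ be the closure of the locus of these curves in the Chow variety.

\begin{proposition}\label{prop:flip}
The Hilbert--Chow morphism from the normalization of $\bR$ to $\mathbf C$ contracts no divisor. Hence this normalization and the space of stable maps $\overline M_0(\PP^3,4)$ are isomorphic in codimension one over $\mathbf C$.
\end{proposition}

\begin{proof}
Let $\Gamma$ be a non-reduced cycle of degree $4$. A direct check shows that $\Phi(\Gamma)\ge6$, unless $\Gamma=2L+Q$ for a line $L$ and a smooth conic $Q$, where $\Phi(\Gamma)=5$. In that case either $h(\Gamma)\ge1$, or $L$ lies in the plane of $Q$. The coplanar pairs depend on $10$ parameters, one less than the bound for $\beta$ used in Proposition \ref{prop:key}. So the stable sheaves with non-reduced cycle form a locus of dimension at most $14$.

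Let $F\in\bR$ have reduced cycle $C$. Write $F$ as a limit of structure sheaves of smooth rational quartics, and let $f\colon\Sigma\to\PP^3$ be their limit as stable maps. Since $R^1f_*\cO_\Sigma=0$, the pure sheaf $f_*\cO_\Sigma$ is a flat limit of the same family. It is generically generated by the section $1$, and its $H^1$ vanishes. So each of its nonzero pure quotients has $\chi\ge1$, and it is stable (compare \cite{CCC}). Hence $F\simeq f_*\cO_\Sigma$.

This sheaf consists of the functions on the normalization of $C$ that take equal values on certain sets of points lying over singular points of $C$. There are finitely many choices for these sets. So the Hilbert--Chow morphism has finite fibers over reduced cycles, which proves the first claim.

The morphism $\overline M_0(\PP^3,4)\to\mathbf C$ is quasi-finite away from the maps with a non-reduced image cycle or a contracted component \cite[Theorem 1.4]{CCC}. These maps form a locus of codimension at least two. Thus both spaces are small birational modifications of the normalization of $\mathbf C$.
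\end{proof}

\begin{thebibliography}{99}

\bibitem{ACGH} E. Arbarello, M. Cornalba, P. Griffiths and J. Harris, \emph{Geometry of algebraic curves I}, Springer, 1985.

\bibitem{CL} P.-H. Chaudouard and G. Laumon, \emph{Un th\'eor\`eme du support pour la fibration de Hitchin}, Ann. Inst. Fourier 66 (2016).

\bibitem{CCC} D. Chen and I. Coskun, with an appendix by C. Crissman, \emph{Towards Mori's program for the moduli space of stable maps}, Amer. J. Math. 133 (2011); arXiv:0905.2947.

\bibitem{CCM} J. Choi, K. Chung and M. Maican, \emph{Moduli of sheaves supported on quartic space curves}, Michigan Math. J. 65 (2016); arXiv:1409.1449.

\bibitem{EH} D. Eisenbud and J. Harris, \emph{The dimension of the Chow variety of curves}, Compositio Math. 83 (1992), 291--310.

\bibitem{FT} H.-G. Freiermuth and G. Trautmann, \emph{On the moduli scheme of stable sheaves supported on cubic space curves}, Amer. J. Math. 126 (2004); arXiv:math/0204156.

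\bibitem{Gin} V. Ginzburg, \emph{The global nilpotent variety is Lagrangian}, Duke Math. J. 109 (2001).

\bibitem{HM} J. Harris and I. Morrison, \emph{Moduli of curves}, Springer, 1998.

\bibitem{Hit} N. Hitchin, \emph{Remarks on Nahm's equations}, arXiv:1708.08812.

\bibitem{JMT} M. Jardim, M. Maican and A. S. Tikhomirov, \emph{Moduli spaces of rank 2 instanton sheaves on the projective space}, arXiv:1702.06553.

\bibitem{Lau} G. Laumon, \emph{Un analogue global du c\^one nilpotent}, Duke Math. J. 57 (1988).

\bibitem{LeP} J. Le Potier, \emph{Faisceaux semi-stables de dimension 1 sur le plan projectif}, Rev. Roumaine Math. Pures Appl. 38 (1993).

\bibitem{Mai} M. Maican, \emph{Moduli of space sheaves with Hilbert polynomial $4m+1$}, arXiv:1601.02153.

\bibitem{MS} D. Maulik and J. Shen, \emph{Cohomological $\chi$-independence for moduli of one-dimensional sheaves and moduli of Higgs bundles}, Geom. Topol. 27 (2023); arXiv:2012.06627.

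\bibitem{Sim} C. Simpson, \emph{Moduli of representations of the fundamental group of a smooth projective variety I}, Publ. Math. IH\'ES 79 (1994).

\bibitem{Yuan} Y. Yuan, \emph{Sheaves on non-reduced curves in a projective surface}, arXiv:2111.10071.

\end{thebibliography}

\end{document}
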